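\documentclass{amsart}
\usepackage{amssymb,amscd}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Ch}{{\mathcal C}h}
\newcommand{\Mod}{\mbox{-}{\mathcal M}od}
\newcommand{\Alg}{\mbox{-}{\mathcal A}lg}
\newcommand{\CAlg}{\mbox{-}{\mathcal{CA}}lg}
\newcommand{\dga}{{\mathcal{DGA}}_R}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\sm}{\wedge}
\newcommand{\ot}{\otimes}
\newcommand{\adjoint}{\rightleftarrows}
\newcommand{\mon}{\mathrm{mon}}

\begin{document}

\title[DGAs and $H\mathbb Z$-algebras in one step]
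{From differential graded algebras to $H\mathbb Z$-algebra spectra in one step}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every commutative ring $R$ we construct a single Quillen equivalence
between $HR$-algebra spectra and unbounded differential graded $R$-algebras,
replacing Shipley's zig-zag of three. It comes from a weak monoidal Quillen
equivalence between $HR$-modules and chain complexes whose right adjoint is
given by a closed formula. We also construct, for every $R$, a single Quillen
equivalence between strictly commutative $HR$-algebra spectra and the
differential graded algebras over an explicit $E_\infty$ operad. The choice of
operad matters: for the Barratt--Eccles operad there is no such equivalence.
\end{abstract}
\maketitle

\section{Introduction}

This paper gives a direct passage from homological algebra to the algebra of
spectra. We write down a functor which turns a differential graded algebra,
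possibly unbounded, into a symmetric ring spectrum. It needs no cofibrant or
fibrant replacement, it preserves limits and weak equivalences, and it is the
right adjoint of a Quillen equivalence.

Let $R$ be a commutative ring and $HR$ its Eilenberg--Mac Lane spectrum.
Robinson~\cite{Rob} identified the homotopy category of $HR$-modules with the
derived category of $R$, and Schwede and Shipley~\cite[5.1.6]{stable} lifted
this to model categories. Shipley~\cite[1.1]{Sh07} then proved that
$HR$-algebra spectra and differential graded $R$-algebras are connected by a
zig-zag of three Quillen equivalences. Her comparison passes through symmetric
spectra of simplicial modules and of non-negatively graded complexes. Its
middle step points against the other two, so the three cannot be composed. She
records in~\cite[2.6]{Sh07} that she did not find a single weak monoidal Quillen
equivalence between $HR$-modules and the category $\Ch$ of unbounded complexes
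of $R$-modules. Our first theorem supplies one, for the same model structures.

\begin{theorem}\label{thm-assoc}
For every commutative ring $R$ there is a weak monoidal Quillen equivalence
$L\colon HR\Mod\adjoint\Ch\colon G$. It induces a Quillen equivalence
\[ L^{\mon}\colon HR\Alg\adjoint\dga\colon G \]
between $HR$-algebra spectra and unbounded differential graded $R$-algebras.
The functor $G$ preserves and detects all weak equivalences.
\end{theorem}

The proof is in Section~\ref{sec-functors}, together with the corresponding
statement for modules, Corollary~\ref{cor-modules}.

For commutative algebras the known comparisons are longer.
Mandell~\cite[7.11]{Man} compared the homotopy categories of $E_\infty$
$HR$-algebras and $E_\infty$ differential graded algebras. Richter and
Shipley~\cite{RS} connected commutative $HR$-algebras with $E_\infty$
differential graded algebras by a zig-zag of five Quillen equivalences. Over
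$\mathbb Q$ a sixth step leads to commutative differential graded algebras, and
White and Yau~\cite{WY} shortened this rational zig-zag to three steps. The
equivalences of underlying $\infty$-categories are treated
in~\cite[Section 7.1]{HA} and~\cite{Hin}. Again one step suffices. Write
$HR\CAlg$ for the category of strictly commutative $HR$-algebra spectra with the
positive stable model structure.

\begin{theorem}\label{thm-comm}
Let $R$ be a commutative ring.
\begin{enumerate}
\item There is an explicit $E_\infty$ operad $\cP$ in $\Ch$ and a functor
$G_\infty\colon\cP\Alg\to HR\CAlg$ which is the right adjoint of a Quillen
equivalence.
\item If $R$ is a $\mathbb Q$-algebra, there is a functor $G_+$ from commutative
differential graded $R$-algebras to $HR\CAlg$ which is the right adjoint of a
Quillen equivalence.
\end{enumerate}
On the algebraic side the weak equivalences are the quasi-isomorphisms and the
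fibrations are the surjections.
\end{theorem}

Part (2) is a case of Theorem~\ref{thm-operads}, which treats algebras over
other operads as well. It rests on a \emph{symmetric} weak monoidal Quillen
equivalence between $\Ch$ and the positive model structure $HR\Mod^+$ on
$HR$-modules.

One would like to have Theorem~\ref{thm-comm}(1) for every $E_\infty$ operad,
and a symmetric equivalence already in Theorem~\ref{thm-assoc}. Both are
impossible. In particular, an equivalence of $\infty$-categories does not by
itself give results of this kind.

\begin{theorem}\label{thm-sharp}
Let $R\neq0$.
\begin{enumerate}
\item Every left adjoint functor $\Ch\to HR\Mod$ is trivial.
\item There is no symmetric weak monoidal Quillen pair $HR\Mod\adjoint\Ch$, and
no symmetric strong monoidal Quillen pair $HR\Mod^+\adjoint\Ch$.
\item There is no single Quillen equivalence, in either direction, between
$HR\CAlg$ and the differential graded algebras over the Barratt--Eccles operad.
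\end{enumerate}
\end{theorem}

We do not know whether there is a strong monoidal Quillen equivalence
$HR\Mod\adjoint\Ch$ which is not symmetric.

The constructions build on earlier ones. The idea of mapping out of levelwise
tensor powers of a cosimplicial desuspension of the unit is taken from the
non-simplicial case of Shipley's monoidal uniqueness theorem~\cite{Sh01}, and
the underlying spectrum of $G_+Y$ is of this type. The multisimplicial spectra
of Laures and McClure~\cite{LM} are related. We add an action of $HR$ and, to
obtain $G$, one more tensor factor, which repairs level zero while keeping $HR$
central. The functor $G_\infty$ is patterned on Schwede's functor from
$S$-modules to symmetric spectra~\cite{Sch} and on the operadic tensor products
of~\cite{EKMM,KM}. Those products depend on Hopkins' lemma for the linear
isometries operad~\cite[I.5.4]{EKMM}, which fails in general when operations of
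arity zero are inserted. Our operad is built from maps with ordered fibers, and
it satisfies that lemma in all arities.

\section{Chain complexes and Eilenberg--Mac Lane spectra}\label{sec-functors}

In this section we fix conventions, define $G$ and $G_+$, and state their main
property as Proposition~\ref{prop-main}. We deduce Theorem~\ref{thm-assoc} and
its extension to modules. The proposition itself is proved in
Section~\ref{sec-proof}.

\subsection{Model structures and monoidal Quillen pairs}
Tensor products are over $R$. The category $\Ch$ has the projective model
structure~\cite[2.3.11]{Hov}, and $R[n]$ is one copy of $R$ in degree $n$. In an
adjoint pair the left adjoint is written first.

Spectra are symmetric spectra of simplicial sets~\cite{HSS}. Let
$S^1=\Delta[1]/\partial\Delta[1]$ and let $\widetilde R$ be the reduced free
module functor. Then $HR_n=(\widetilde RS^1)^{\ot n}$ defines a commutative
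monoid in symmetric sequences of pointed simplicial sets, and $HR\Mod$ is its
category of modules. Smash products of $HR$-modules are taken over $HR$. We
write $F_nK$ for the free $HR$-module on a pointed simplicial set $K$ in level
$n$.

We use the stable model structure $HR\Mod$ and the positive stable model
structure $HR\Mod^+$; see~\cite{HSS}, \cite[Section 14]{MMSS}
and~\cite[Section 4]{Sh01}. Both have the stable equivalences as weak
equivalences. In the following description $n\geq0$ for the first structure and
$n\geq1$ for the second. The generating cofibrations are the maps
$F_n\partial\Delta[q]_+\to F_n\Delta[q]_+$. The trivial fibrations are the maps
which are trivial Kan fibrations in each level $n$. A module $X$ is fibrant if
each $X_n$ is a Kan complex and each $X_n\to\Omega X_{n+1}$ is a weak
equivalence. A map between fibrant modules is a fibration if it is a Kan
fibration in each level $n$.

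Smashing with a cofibrant module preserves stable
equivalences~\cite[5.4.4]{HSS}. The module $HR$ is a compact generator of the
homotopy category, and we put $\pi_*X=[HR,X]_*$.

\begin{definition}[{\cite[3.6]{emmc}}]
A Quillen pair $(\lambda,\rho)$ between monoidal model categories is
\emph{weak monoidal} if $\rho$ is lax monoidal and the adjoint comonoidal
structure on $\lambda$ has two properties. The map
$\lambda(X\sm X')\to\lambda X\ot\lambda X'$ is a weak equivalence for cofibrant
$X$ and $X'$, and $\lambda(c\mathbb I)\to\lambda(\mathbb I)\to\mathbb I$ is a
weak equivalence for a cofibrant replacement $c\mathbb I$ of the unit. Such a
pair is \emph{strong} if the comonoidal structure maps are isomorphisms, and
\emph{symmetric} if $\rho$ is lax symmetric monoidal.
\end{definition}

The next result is~\cite[3.12]{emmc}, specialized to our two categories. Its
hypotheses on these categories are verified in~\cite[2.9, 2.14]{Sh07}.

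\begin{theorem}[Schwede--Shipley]\label{thm-SS}
Let $\lambda\colon HR\Mod\adjoint\Ch\colon\rho$ be a weak monoidal Quillen
equivalence. Then $\rho$ induces a Quillen equivalence
$\lambda^{\mon}\colon HR\Alg\adjoint\dga\colon\rho$. For any differential graded
algebra $B$ and any cofibrant $HR$-algebra $T$, the functors
$\rho\colon B\Mod\to(\rho B)\Mod$ and $\rho\colon(\lambda^{\mon}T)\Mod\to T\Mod$
are right adjoints of Quillen equivalences.
\end{theorem}

\subsection{The functors}\label{ss-functors}
A cosimplicial complex $X$ and a complex $Y$ determine a simplicial $R$-module
$\Ch(X,Y)$, whose $q$-simplices are the chain maps $X^q\to Y$. We point it at
zero. As a functor to pointed simplicial sets, $\Ch(X,-)$ has the left adjoint
\[ K\longmapsto X(K)=\int^{[q]}\widetilde RK_q\ot X^q. \]
Cosimplicial complexes are tensored levelwise: $(X\ot X')^q=X^q\ot X'^q$.

Let $C^q$ be the normalized chain complex of $\Delta[q]$ over $R$, so that $C(K)$
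is the reduced normalized chain complex of $K$. The Alexander--Whitney diagonal
$C\to C\ot C$ and the augmentation $\epsilon\colon C\to R$ make $C$ a
cosimplicial coassociative, counital coalgebra. Put $A=R[-1]\ot C$.

\begin{definition}
For a complex $Y$ and $n\geq0$, let
\[ (G_+Y)_n=\Ch(A^{\ot n},Y),\qquad (GY)_n=\Ch(A^{\ot n}\ot C,Y). \]
The group $\Sigma_n$ permutes the factors $A$, with the Koszul signs, and acts
on maps by $\sigma f=f\circ\sigma^{-1}$.
\end{definition}

The tensor product of chain maps gives $\Sigma_m\times\Sigma_n$-equivariant
pairings
\[ (G_+Y)_m\sm(G_+Y')_n\to G_+(Y\ot Y')_{m+n}. \]
They are associative and have the identity of $R$ as unit. They are symmetric,
because the symmetry $A^{\ot m}\ot A^{\ot n}\to A^{\ot n}\ot A^{\ot m}$ is the
action of the block permutation. So $G_+$ is a lax symmetric monoidal functor to
symmetric sequences.

The product of $q$-simplices $f$ of $(GY)_m$ and $f'$ of $(GY')_n$ is the
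following composite, taken in cosimplicial degree $q$:
\[ A^{\ot m}\ot A^{\ot n}\ot C\longrightarrow
(A^{\ot m}\ot C)\ot(A^{\ot n}\ot C)\xrightarrow{f\ot f'}Y\ot Y'. \]
The first map is the diagonal of $C$ followed by a symmetry. Since $C$ is a
coassociative, counital coalgebra, $G$ is a lax monoidal functor to symmetric
sequences, and $\epsilon$ induces a monoidal transformation $G_+\to G$.

Next we define the action of $HR$. The isomorphism
$A(S^1)=R[-1]\ot R[1]\cong R$ is adjoint to a pointed map $S^1\to\Ch(A,R)$. Let
$\iota\colon\widetilde RS^1\to\Ch(A,R)$ be its linear extension. The formula
\[ \iota(x_1\ot\dots\ot x_n)=\iota(x_1)\ot\dots\ot\iota(x_n), \]
together with $R=\Ch(R,R)$ in level zero, defines a map of commutative monoids
$\iota\colon HR\to G_+R$. Through $\iota$, both $G_+Y$ and $GY$ are
$HR$-modules.

Although $G$ is not symmetric, $HR$ acts centrally on it. Indeed, by
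counitality, left and right multiplication by a simplex $x$ of $HR_m$ send
$f\in(GY)_n$ to the maps $A^{\ot(m+n)}\ot C\to Y$ which apply $\iota(x)$ to the
first, respectively the last, $m$ copies of $A$ and apply $f$ to the remaining
factors. These two maps differ by the block permutation. By associativity the
pairings are therefore $HR$-bilinear. We obtain lax monoidal functors
\[ G_+,\ G\colon\Ch\longrightarrow HR\Mod, \]
the first of them symmetric, and a monoidal transformation $G_+\to G$.

Both functors preserve limits and filtered colimits, and both categories are
locally presentable. So they have left adjoints $L_+$ and $L$. By adjunction,
$L(F_nK)=(A^{\ot n}\ot C)(K)$. In particular $L(HR)=R$, and the comonoidal
structure map $L(HR)\to R$ is the identity.

\subsection{Statements of results}

\begin{proposition}\label{prop-main}\
\begin{enumerate}
\item $L\colon HR\Mod\adjoint\Ch\colon G$ is a weak monoidal Quillen
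equivalence.
\item $L_+\colon HR\Mod^+\adjoint\Ch\colon G_+$ is a symmetric weak monoidal
Quillen equivalence.
\end{enumerate}
The maps $G_+Y\to GY$ and $\iota\colon HR\to G_+R$ are stable equivalences, and
$\pi_*GY\cong H_*Y$ naturally in $Y$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm-assoc}]
Apply Theorem~\ref{thm-SS} to Proposition~\ref{prop-main}(1). The last assertion
follows from $\pi_*GY\cong H_*Y$.
\end{proof}

\subsection{Extension to modules}
The same two results give a one-step version of~\cite[2.15]{Sh07}.

\begin{corollary}\label{cor-modules}
For every differential graded $R$-algebra $B$, the functor
$G\colon B\Mod\to(GB)\Mod$ is the right adjoint of a Quillen equivalence. So is
$G\colon(L^{\mon}T)\Mod\to T\Mod$ for every cofibrant $HR$-algebra $T$. \qed
\end{corollary}

\section{Proof of Proposition~\ref{prop-main}}\label{sec-proof}

Call a cosimplicial complex $X$ a \emph{resolution} if its cosimplicial
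operators are quasi-isomorphisms and each map $X(\partial\Delta[q]_+)\to X^q$ is
a cofibration. We use two standard facts; see~\cite[Section 5.4]{Hov}
or~\cite[Section 16.5]{Hir}. If $X$ is a resolution, then $X(-)$ and $\Ch(X,-)$
form a Quillen pair. A levelwise quasi-isomorphism $X\to X'$ of resolutions
induces a weak equivalence $\Ch(X',Y)\to\Ch(X,Y)$ for every $Y$.

\begin{lemma}\label{lem-res}
$A^{\ot n}\ot C$ is a resolution for $n\geq0$, and $A^{\ot n}$ is a resolution
for $n\geq1$.
\end{lemma}

\begin{proof}
Up to a shift, each of these is $C^{\ot m}$ with $m\geq1$. The augmentations
$(C^q)^{\ot m}\to R$ are quasi-isomorphisms, hence so are the cosimplicial
operators.

The boundary $\partial\Delta[q]$ is the colimit of the faces $\Delta[S]$ over
the poset of proper nonempty subsets $S$ of $[q]$. The complex
$C^{\ot m}(\Delta[S]_+)$ has as basis the tuples $(S_1,\dots,S_m)$ of nonempty
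subsets of $S$, and inclusions of faces induce inclusions of bases. A given
tuple occurs for exactly those $S$ which contain the nonempty set
$S_1\cup\dots\cup S_m$. These $S$ form a poset which is empty if the union is
$[q]$ and has a least element otherwise. So $C^{\ot m}(\partial\Delta[q]_+)$ is
the subcomplex of $(C^q)^{\ot m}$ spanned by the tuples whose union is not
$[q]$. The quotient is a bounded complex of free modules, so the inclusion is a
cofibration.
\end{proof}

\begin{lemma}\label{lem-EZ}
Suppose that $X$, $X'$ and $X\ot X'$ are resolutions. For pointed simplicial
sets $K$ and $K'$, the map
\[ \delta\colon(X\ot X')(K\sm K')\to X(K)\ot X'(K'),\qquad
(k\sm k')\ot x\ot x'\mapsto(k\ot x)\ot(k'\ot x'), \]
is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Suppose a transformation between left Quillen functors on pointed simplicial
sets is a weak equivalence on $S^0$. Then it is one on each $\Delta[q]_+$, and
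hence on every object by induction over skeleta. The source and target of
$\delta$ are left Quillen functors of each variable, and $\delta$ is an
isomorphism for $K=K'=S^0$. Apply the observation first to $K$ with $K'=S^0$,
and then to $K'$.
\end{proof}

\begin{lemma}\label{lem-Quillen}
$G\colon\Ch\to HR\Mod$ and $G_+\colon\Ch\to HR\Mod^+$ are right Quillen
functors, and $G_+Y\to GY$ is a stable equivalence for every $Y$.
\end{lemma}

\begin{proof}
Let $X$ be $A^{\ot n}\ot C$ with $n\geq0$, or $A^{\ot n}$ with $n\geq1$. By
Lemma~\ref{lem-res}, $\Ch(X,-)$ preserves fibrations and trivial fibrations. For
the first assertion it remains to check that the structure map
$S^1\sm\Ch(X,Y)\to\Ch(A\ot X,Y)$ is adjoint to a weak equivalence.

A map $K\to\Ch(X,Y)$ corresponds to a chain map $f\colon X(K)\to Y$. By the
definition of $\iota$, the induced map $S^1\sm K\to\Ch(A\ot X,Y)$ corresponds to
\[ (A\ot X)(S^1\sm K)\xrightarrow{\ \delta\ }A(S^1)\ot X(K)\cong X(K)
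\xrightarrow{\ f\ }Y. \]
By Lemma~\ref{lem-EZ} and the derived adjunctions,
$[K,\Ch(X,Y)]\to[S^1\sm K,\Ch(A\ot X,Y)]$ is bijective for every $K$, as
required.

For $n\geq1$ the map $A^{\ot n}\ot C\to A^{\ot n}$ is a levelwise
quasi-isomorphism of resolutions. So $G_+Y\to GY$ is a weak equivalence in
positive levels, hence a stable equivalence.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-main}, except for \textup{(2)}]
Since $HR$ is cofibrant and $L(HR)=R$, the derived adjunction gives
$\pi_*GY\cong[R,Y]_*=H_*Y$. So $G$ preserves and detects weak equivalences, and
its derived functor preserves coproducts. The adjunction unit $HR\to GL(HR)=GR$
is the composite of $\iota$ with $G_+R\to GR$. It is a map of $\Omega$-spectra
with homotopy concentrated in degree zero, and in level zero it is the
isomorphism $R\to\Ch(C,R)$. Hence it is a stable equivalence, and so is $\iota$.

The objects on which the derived unit is an isomorphism form a localizing
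subcategory. It contains the generator $HR$, so it is the whole homotopy
category. As $G$ detects weak equivalences, $(L,G)$ is a Quillen equivalence.

Fix a cofibrant module $X'$. The map $L(X\sm X')\to LX\ot LX'$ is a
transformation between left Quillen functors of $X$. It is an isomorphism for
$X=HR$, because $L(HR)\to R$ is. The localizing subcategory argument shows that
it is a quasi-isomorphism for all cofibrant $X$. So $(L,G)$ is weak monoidal.
\end{proof}

\begin{lemma}\label{lem-products}
Let $W_1,\dots,W_r$ be cofibrant complexes and let $X_i\to G_+W_i$ be stable
equivalences, with $X_2,\dots,X_r$ cofibrant. Then
$X_1\sm\dots\sm X_r\to G_+(W_1\ot\dots\ot W_r)$ is a stable equivalence.
\end{lemma}

\begin{proof}
By induction we may take $r=2$. Since $-\sm X_2$ preserves stable equivalences,
we may take $X_1$ cofibrant. Since $G_+\to G$ is a monoidal stable equivalence,
we may replace $G_+$ by $G$. The map is then adjoint to the composite
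$L(X_1\sm X_2)\to LX_1\ot LX_2\to W_1\ot W_2$. Both of these maps are
quasi-isomorphisms by Proposition~\ref{prop-main}(1), and $(L,G)$ is a Quillen
equivalence.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-main}\textup{(2)}]
By Lemma~\ref{lem-Quillen}, $G_+$ is a right Quillen functor with the same
derived functor as $G$. So $(L_+,G_+)$ is a Quillen equivalence. For positive
cofibrant $X_1$ and $X_2$, apply Lemma~\ref{lem-products} to the units
$X_i\to G_+L_+X_i$. Passing to adjoints shows that
$L_+(X_1\sm X_2)\to L_+X_1\ot L_+X_2$ is a quasi-isomorphism. For a positive
cofibrant replacement $cHR$, the map $L_+(cHR)\to R$ is adjoint to the stable
equivalence $cHR\to HR\to G_+R$, so it too is a quasi-isomorphism.
\end{proof}

\section{Algebras over operads}\label{sec-operads}

Here we give a criterion for lifting a Quillen equivalence to algebras over
operads. It yields Theorem~\ref{thm-comm}(2) at once, and we use it again for
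Theorem~\ref{thm-comm}(1).

Following Hinich~\cite{Hin}, call an operad $\cQ$ in $\Ch$
\emph{homotopically sound} if each $\cQ(r)$ is a cofibrant complex of
$R[\Sigma_r]$-modules and the quasi-isomorphisms and surjections are the weak
equivalences and fibrations of a model structure on $\cQ\Alg$. For such $\cQ$
the forgetful functor to $\Ch$ preserves homotopy colimits of simplicial
objects~\cite[Section 4.3]{Hin}; see also~\cite[Section 7]{PS}.

If $\cO$ is any operad of $HR$-modules, its algebras are the algebras over its
underlying operad of spectra. They have a model structure created in
$HR\Mod^+$~\cite{Ha09}, and again the forgetful functor preserves homotopy
colimits of simplicial objects~\cite[1.6]{Ha10}. We write $\cQ W$ and $\cO X$
for free algebras. The next lemma is a well-known feature of the positive model
structure; compare~\cite[15.5]{MMSS}.

\begin{lemma}\label{lem-free}
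If $X$ is positive cofibrant, then $\Sigma_r$ acts freely away from the base
point on each level of $\cO(r)\sm X^{\sm r}$. Hence its orbits are homotopy
orbits.
\end{lemma}

\begin{proof}
We may assume that $X$ is a cell complex. Fix a simplicial degree. Colimits and
smash products are formed in each degree separately, and in a fixed degree the
attachment of a cell adds free wedge summands. So in this degree $X$ is the free
module on a symmetric sequence $T$ of pointed sets with $T_0=*$, and
$\cO(r)\sm X^{\sm r}$ is the product $\cO(r)\ot T^{\ot r}$ of symmetric
sequences. Its $m$th level is a wedge indexed by the decompositions
$\{1,\dots,m\}=S_0\sqcup S_1\sqcup\dots\sqcup S_r$ with $S_1,\dots,S_r$
nonempty. The group $\Sigma_r$ permutes these decompositions freely. Thus the
map from homotopy orbits to orbits is a level equivalence.
\end{proof}

\begin{proposition}\label{prop-lift}
Let $\cQ$ be homotopically sound. Let $\Lambda$ be $R$ or $\cQ(1)$, and assume
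that $R\to\Lambda$ is a quasi-isomorphism. Let
$\Gamma\colon\Lambda\Mod\to HR\Mod^+$ be the right adjoint of a Quillen
equivalence, with a lift to a functor $\Gamma\colon\cQ\Alg\to\cO\Alg$.

Suppose that for every $r\geq0$, every cofibrant complex $W$, and every stable
equivalence $X\to\Gamma(\Lambda\ot W)$ with $X$ positive cofibrant, the map
$\cO(r)\sm X^{\sm r}\to\Gamma(\cQ W)$ given by the action of $\cO$ factors as
\[ \cO(r)\sm X^{\sm r}\xrightarrow{\ \theta_r\ }\Gamma(\cQ(r)\ot W^{\ot r})
\longrightarrow\Gamma(\cQ W), \]
where $\theta_r$ is a $\Sigma_r$-equivariant map and a stable equivalence, and
the second map is the canonical one. Then the lift is the right adjoint of a
Quillen equivalence.
\end{proposition}

\begin{proof}
The forgetful functors create limits and filtered colimits. So the lift is an
accessible, limit preserving functor between locally presentable categories,
and it has a left adjoint. It preserves fibrations. Since every $\Lambda$-module
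is fibrant, it preserves all weak equivalences.

Now pass to underlying $\infty$-categories, where restriction
$\Lambda\Mod\to\Ch$ is an equivalence. Let $U$ be the forgetful functor from
$\cO$-algebras to $HR$-modules. By the facts recalled above, $U$ and $U\Gamma$
are conservative right adjoints which preserve geometric realizations. In this
situation $\Gamma$ is an equivalence provided that it induces an equivalence of
the associated monads~\cite[4.7.3.16]{HA}. Every $HR$-module is equivalent to an
$X$ as in the statement. The left adjoint of $U\Gamma$ takes such an $X$ to
$\cQ W$, with unit $X\to\Gamma(\Lambda\ot W)\to\Gamma(\cQ W)$. So we must show
that the induced map $\cO X\to\Gamma(\cQ W)$ is a stable equivalence.

The objects $\cO X$ and $\cQ W$ are the colimits, over the groupoid
$\coprod_r\Sigma_r$, of the diagrams $\cO(r)\sm X^{\sm r}$ and
$\cQ(r)\ot W^{\ot r}$. Both are homotopy colimits, the first by
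Lemma~\ref{lem-free} and the second because $\cQ(r)\ot W^{\ot r}$ is cofibrant
over $R[\Sigma_r]$. On modules $\Gamma$ is an equivalence of
$\infty$-categories, so $\Gamma(\cQ W)$ is the homotopy colimit of the diagram
$\Gamma(\cQ(r)\ot W^{\ot r})$. The $\theta_r$ form an equivalence of diagrams
compatible with $\cO X\to\Gamma(\cQ W)$, and the claim follows.
\end{proof}

Being lax symmetric monoidal, $G_+$ takes operads to operads and algebras to
algebras.

\begin{theorem}\label{thm-operads}
Let $\cQ$ be a homotopically sound operad in $\Ch$, and let $\cO\to G_+\cQ$ be a
map of operads of $HR$-modules which is a stable equivalence in each arity. Then
$G_+\colon\cQ\Alg\to\cO\Alg$ is the right adjoint of a Quillen equivalence.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop-lift} with $\Lambda=R$. The monoidal structure of
$G_+$ gives the maps $\theta_r$. They are equivariant because $G_+$ is
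symmetric, and they are stable equivalences by Lemma~\ref{lem-products}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-comm}\textup{(2)}]
Over a $\mathbb Q$-algebra the commutative operad is homotopically
sound~\cite[Section 2]{Hin}. Take $\cQ(r)=R$, $\cO(r)=HR$, and the map $\iota$
in each arity.
\end{proof}

\section{Commutative algebras over an arbitrary ring}\label{sec-comm}

We now prove Theorem~\ref{thm-comm}(1). We first define the operad $\cP$. We
then turn $\cP$-algebras into strictly commutative objects by a construction
which preserves limits, and combine it with the formula for $G_+$.

\subsection{The operad}
Let $\cN$ be the category whose objects are countable sets and whose morphisms
are functions together with a total order on each fiber. The fiber of a
composite $gf$ over $w$ is ordered as the ordered sum of the fibers $f^{-1}(v)$
for $v\in g^{-1}(w)$. For finite sets this is the category of non-commutative
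sets of~\cite{PR}. Disjoint union makes $\cN$ symmetric monoidal. An injection
is a morphism in a unique way, and precomposing with it restricts both the
function and the orders.

Let $\omega$ be the set of natural numbers and let $\mathbf r=\{1,\dots,r\}$.
Let $\cM$ be the endomorphism operad of $\omega$ in $\cN$, so that
\[ \cM(r)=\cN(\mathbf r\times\omega,\omega). \]
The set $\cM(0)$ is a point. The group $\Sigma_r$ acts freely on $\cM(r)$: if
$\sigma$ fixes $f$, then $\sigma\times1$ restricts to an order preserving
bijection of finite order on each fiber of $f$, and such a bijection is the
identity.

For a set $S$ let $ES$ be the simplicial set with $(ES)_q=S^{q+1}$.

\begin{definition}
Let $\cP(r)$ be the normalized chain complex of $E\cM(r)$ over $R$. The shuffle
map makes $\cP$ an operad. Put $\Lambda=\cP(1)$.
\end{definition}

We have $\cP(0)=R$, and the augmentation $\cP(r)\to R$ is a free
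$R[\Sigma_r]$-resolution. Thus $\cP$ is an $E_\infty$ operad. Its degree zero
part is $R[\cM]$. The same construction with the associative operad
$\{\Sigma_r\}$ in place of $\cM$ gives the Barratt--Eccles operad
$\cE$; see~\cite{BF}. We regard commutative differential graded algebras as
algebras over $\cP$ and $\cE$ through the augmentations.

\begin{lemma}
The operads $\cP$ and $\cE$ are homotopically sound.
\end{lemma}

\begin{proof}
We treat $\cP$; the argument for $\cE$ is identical. Every complex is fibrant,
so by~\cite[2.3]{SS00} the model structure exists if every $\cP$-algebra has a
path object. Let $D$ be the acyclic complex with basis $e$, $de$, where $e$ has
degree zero. For $r\geq1$ the complex $\cP(r)\ot_{\Sigma_r}D^{\ot r}$ is
acyclic, bounded below and degreewise free, hence contractible. So the unit
$R\to\cP D$ is a chain homotopy equivalence. The algebra map
$\cP D\to R\times R$ with $e\mapsto(1,0)$ is surjective.

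Since the shuffle map is a map of coalgebras, the Alexander--Whitney diagonal is
a map of operads $\cP\to\cP\ot\cP$. So tensor products of $\cP$-algebras are
$\cP$-algebras, and $Y\to Y\ot\cP D\to Y\times Y$ is a path object for $Y$.
\end{proof}

The following is the reason for using $\cM$. It is essential that the $n_i$ are
allowed to be zero.

\begin{lemma}\label{lem-Hopkins}
For all $r\geq0$ and $n_1,\dots,n_r\geq0$, composition induces a bijection
\[ \cM(r)\times_{\cM(1)^r}\bigl(\cM(n_1)\times\dots\times\cM(n_r)\bigr)
\longrightarrow\cM(n_1+\dots+n_r). \]
\end{lemma}

\begin{proof}
Treating one variable at a time, it suffices to show that
\[ \cN(\omega\sqcup V,\omega)\times_{\cM(1)}\cN(U,\omega)\longrightarrow
\cN(U\sqcup V,\omega) \]
is bijective when $V$ is countable and $U$ is empty or countably infinite. If
$U$ is infinite we may take $U=\omega$, and the claim is clear.

Let $U$ be empty. The map is then induced by restriction to $V$. It is
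surjective, since a morphism $V\to\omega$ can be extended by the identity
function of $\omega$, with the new element placed first in each fiber.

For injectivity, let $g,g'\colon\omega\sqcup V\to\omega$ have the same
restriction to $V$. Total orders on two sets which agree on the intersection
extend to a total order on the union. Applying this in each fiber gives a
morphism $k\colon\omega\sqcup\omega\sqcup V\to\omega$ whose restrictions to the
two copies of $\omega\sqcup V$ are $g$ and $g'$. Identify $\omega\sqcup\omega$
with $\omega$ by a bijection. Then $g=k(j\sqcup1)$ and $g'=k(j'\sqcup1)$ for two
injections $j,j'\in\cM(1)$. So $g$ and $g'$ have the same class.
\end{proof}

\subsection{Rectification}
For a $\Lambda$-module $V$, define a complex
\[ \Phi_nV=\Hom_{R[\cM(1)]}(R[\cM(n)],V). \]
Its elements of degree $d$ are the $\cM(1)$-equivariant functions
$\cM(n)\to V_d$. An injection $\alpha\colon\mathbf m\to\mathbf n$ gives a
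restriction map $\cM(n)\to\cM(m)$, and hence
$\alpha_*\colon\Phi_mV\to\Phi_nV$.

\begin{lemma}\label{lem-Phi}
For $n\geq1$ there is a natural isomorphism of complexes $\Phi_nV\cong V$. For
$m\geq1$ every $\alpha_*\colon\Phi_mV\to\Phi_nV$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Any bijection $u_n\colon\mathbf n\times\omega\to\omega$ freely generates
$\cM(n)$ as a left $\cM(1)$-set, so evaluation at $u_n$ is an isomorphism. Under
these isomorphisms $\alpha_*$ is the action of
$u_n(\alpha\times1)u_m^{-1}\in\cM(1)$. This element is joined to the identity by
an edge of $E\cM(1)$, so its action is chain homotopic to the identity.
\end{proof}

Now let $Y$ be a $\cP$-algebra. For $\varphi_i\in\Phi_{n_i}Y$ define
$\varphi_1\cdots\varphi_r\in\Phi_{n_1+\dots+n_r}Y$ by
\begin{equation}\label{eq-product}
(\varphi_1\cdots\varphi_r)\bigl(g(u_1,\dots,u_r)\bigr)
=g\bigl(\varphi_1(u_1),\dots,\varphi_r(u_r)\bigr)
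\end{equation}
for $g\in\cM(r)$ and $u_i\in\cM(n_i)$. On the left $g(u_1,\dots,u_r)$ is the
operadic composite, and on the right $g$ acts on $Y$. By
Lemma~\ref{lem-Hopkins} this is a well-defined function. It is
$\cM(1)$-equivariant, and the product is a chain map because each $g$ acts by a
chain map. For $r=0$ we get an element $1\in\Phi_0Y$, whose value is the unit of
$Y$.

\begin{lemma}\label{lem-mult}
The products $\Phi_mY\ot\Phi_nY\to\Phi_{m+n}Y$ are associative, with unit $1$.
They satisfy
\[ (\alpha_*\varphi)(\beta_*\psi)=(\alpha\sqcup\beta)_*(\varphi\psi),\qquad
\varphi\psi=(-1)^{|\varphi||\psi|}\chi_*(\psi\varphi), \]
where $\alpha$ and $\beta$ are injections and $\chi$ is the block permutation.
\end{lemma}

\begin{proof}
By two uses of Lemma~\ref{lem-Hopkins}, every element of $\cM(n_1+n_2+n_3)$ has
the form $g(g'(u_1,u_2),u_3)=(g\circ_1g')(u_1,u_2,u_3)$. Evaluating on it shows
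that $(\varphi_1\varphi_2)\varphi_3$ is the triple product~\eqref{eq-product}.
In the same way so is $\varphi_1(\varphi_2\varphi_3)$. If $*$ is the point of
$\cM(0)$, then
\[ (1\cdot\varphi)(g(*,u))=(g\circ_1*)\varphi(u)=\varphi((g\circ_1*)u)
=\varphi(g(*,u)), \]
so $1\cdot\varphi=\varphi$. The first displayed identity of the lemma holds
because the restriction of $g(u,v)$ along $\alpha\sqcup\beta$ is obtained by
restricting $u$ and $v$. For the second, let $\tau\in\Sigma_2$ be the
transposition. The restriction of $g(u,v)$ along $\chi$ is $(g\tau)(v,u)$, and
$(g\tau)(y',y)=(-1)^{|y||y'|}g(y,y')$ in $Y$. It follows that $1$ is also a
right unit.
\end{proof}

\begin{definition}
For a $\Lambda$-module $V$ let
\[ (G_\infty V)_n=\Ch(A^{\ot n},\Phi_nV), \]
with $\sigma\in\Sigma_n$ acting by $f\mapsto\sigma_*\circ f\circ\sigma^{-1}$. A
simplex $x$ of $HR_m$ acts by $f\mapsto i_*\circ(\iota(x)\ot f)$, where $i$
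includes $\mathbf n$ as the last $n$ elements of $\{1,\dots,m+n\}$.
\end{definition}

This is an $HR$-module; note that permutations of the first $m$ elements fix
$i$. If $\Lambda$ acts on $V$ through the augmentation $\Lambda\to R$, then
$\Phi_nV=V$ consists of the constant functions for every $n\geq0$, and
$G_\infty V=G_+V$.

Let $Y$ be a $\cP$-algebra. Multiply $f\in(G_\infty Y)_m$ and
$f'\in(G_\infty Y)_n$ by composing $f\ot f'$ with the product
$\Phi_mY\ot\Phi_nY\to\Phi_{m+n}Y$. By Lemma~\ref{lem-mult} this makes
$G_\infty Y$ a commutative monoid in symmetric sequences. If $Y$ is a
commutative differential graded algebra, this monoid is $G_+Y$. So the unit
$R\to Y$ gives a map of commutative monoids
\[ HR\xrightarrow{\ \iota\ }G_+R=G_\infty R\longrightarrow G_\infty Y. \]
The resulting action of $HR$ is the one in the definition, because by
Lemma~\ref{lem-mult} multiplication by the image of $1$ in $\Phi_mY$ is $i_*$.
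Thus $G_\infty$ lifts to a functor $\cP\Alg\to HR\CAlg$.

\begin{lemma}\label{lem-Ginfty}
$G_\infty\colon\Lambda\Mod\to HR\Mod^+$ is the right adjoint of a Quillen
equivalence.
\end{lemma}

\begin{proof}
The functor is accessible and preserves limits, so it has a left adjoint. By
Lemmas~\ref{lem-res} and~\ref{lem-Phi} it takes fibrations and trivial
fibrations to Kan fibrations and trivial Kan fibrations in positive levels. Its
adjoint structure maps are the composites
\[ (G_+\Phi_nV)_n\longrightarrow\Omega(G_+\Phi_nV)_{n+1}
\xrightarrow{\ i_*\ }\Omega(G_+\Phi_{n+1}V)_{n+1}. \]
For $n\geq1$ both maps are weak equivalences, by Lemmas~\ref{lem-Quillen}
and~\ref{lem-Phi}. So $G_\infty$ is a right Quillen functor. Restriction along
the quasi-isomorphism $\Lambda\to R$ is the right adjoint $\Ch\to\Lambda\Mod$ of
a Quillen equivalence, and its composite with $G_\infty$ is $G_+$. The lemma
follows from Proposition~\ref{prop-main}(2) by two out of three.
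\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-comm}\textup{(1)}]
We verify the hypothesis of Proposition~\ref{prop-lift} for $\cQ=\cP$,
$\Gamma=G_\infty$ and $\cO(r)=HR$. Let $W$ be a cofibrant complex and let
$X\to G_\infty(\Lambda\ot W)$ be a stable equivalence with $X$ positive
cofibrant. For $r=0$ take $\theta_0=\iota$.

For $r\geq1$ consider the free algebra $B=\cP(W^{\oplus r})$. It is multigraded
by the number of factors from each summand. The part with one factor from the
$i$th summand and no others is $\Lambda\ot W$; let
$j_i\colon X\to G_\infty B$ be the resulting map. The part of multidegree
$(1,\dots,1)$ is $\cP(r)\ot W^{\ot r}$. By~\eqref{eq-product}, the product of
$j_1,\dots,j_r$ is a map
\[ \theta_r\colon X^{\sm r}\longrightarrow
G_\infty(\cP(r)\ot W^{\ot r})\subset G_\infty B. \]
Permuting the summands defines an action of $\Sigma_r$ on the algebra $B$, which
restricts to the diagonal action on $\cP(r)\ot W^{\ot r}$. It permutes the
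$j_i$, and $G_\infty B$ is commutative, so $\theta_r$ is equivariant. The fold
map $W^{\oplus r}\to W$ induces an algebra map $B\to\cP W$, and this shows that
$\theta_r$ lifts the $r$-fold product $X^{\sm r}\to G_\infty(\cP W)$.

Finally, map $B$ to the free commutative differential graded algebra on
$W^{\oplus r}$. In the multidegrees just considered, this algebra map is given
by the augmentations $\Lambda\ot W\to W$ and
$\cP(r)\ot W^{\ot r}\to W^{\ot r}$, which are quasi-isomorphisms. Since
$G_\infty=G_+$ on commutative algebras, we get a commutative square
\[
\begin{CD}
X^{\sm r} @>{\theta_r}>> G_\infty(\cP(r)\ot W^{\ot r})\\
@VVV @VV{\simeq}V\\
(G_+W)^{\sm r} @>>> G_+(W^{\ot r}).
\end{CD}
\]
The map $X\to G_+W$ is a stable equivalence, so the composite through the lower
left corner is a stable equivalence by Lemma~\ref{lem-products}. Hence so is
$\theta_r$.
\end{proof}

\section{Proof of Theorem~\ref{thm-sharp}}\label{sec-sharp}

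Throughout this section $R\neq0$. We take the three parts in order.

\begin{proof}[Proof of Theorem~\ref{thm-sharp}\textup{(1)}]
A left adjoint $\lambda$ takes the diagonal $Y\to Y\oplus Y$ to a map
$\lambda Y\to\lambda Y\vee\lambda Y$ whose composites with both projections are
the identity. The image of a simplex lies in one wedge summand, and the other
projection sends it to the base point. So $\lambda Y=*$.
\end{proof}

\begin{lemma}\label{lem-coalg}
Let $i_0,i_1\colon D\to D'$ be maps of counital cocommutative differential
graded coalgebras over a field. If $(i_0,i_1)\colon D\oplus D\to D'$ is
injective and $H_*i_0=H_*i_1$, then $H_*i_0=0$.
\end{lemma}

\begin{proof}
Let $z$ be a cycle of $D$ and write $i_0z-i_1z=dh$. Finitely many elements of a
differential graded coalgebra lie in a finite dimensional graded subcoalgebra
$T$, and $T+dT$ is a differential graded subcoalgebra. So to prove that $i_0z$
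is a boundary we may assume that $D$ and $D'$ are finite dimensional.

Dually we have a surjection $D'^*\to D^*\times D^*$ of finite dimensional
commutative differential graded algebras. Their degree zero parts are Artinian,
so $(1,0)$ lifts to an idempotent $e$ of degree zero. From $de=2e\,de$ we get
$e\,de=0$, and then $de=0$. The dual of multiplication by $e$ is therefore a
chain map $p\colon D'\to D'$ with $pi_0=i_0$ and $pi_1=0$. Hence $i_0z=d(ph)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-sharp}\textup{(2)}]
Let $\lambda$ be the left adjoint of a pair of either kind, and let $k$ be a
residue field of $R$. The diagonal makes $F_0\Delta[q]_+$ a cocommutative
comonoid, and $\lambda$ is symmetric comonoidal. So
$D^q=k\ot\lambda(F_0\Delta[q]_+)$ is a cosimplicial cocommutative differential
graded coalgebra over $k$. Let $i_0,i_1\colon D^0\to D^1$ be the cofaces and $s$
their common retraction. We claim that $(i_0,i_1)$ is injective, that $s$ is a
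quasi-isomorphism, and that $H_*D^0=k$. Then $H_*i_0=H_*i_1\neq0$, which
contradicts Lemma~\ref{lem-coalg}.

In the first case the claims hold because $K\mapsto k\ot\lambda(F_0K_+)$ is a
left Quillen functor and $\lambda(HR)$ is a cofibrant complex quasi-isomorphic
to $R$.

In the second case $D^0=k$. The map $F_1S^1\to HR$ is a positive cofibrant
replacement, so $T=k\ot\lambda(F_1S^1)$ is quasi-isomorphic to $k$. The functor
\[ K\longmapsto k\ot\lambda(F_1S^1\sm F_0K_+)\cong
T\ot_k\bigl(k\ot\lambda(F_0K_+)\bigr) \]
is a left Quillen functor. So $T\ot_k(i_0,i_1)$ is injective and $T\ot_ks$ is a
quasi-isomorphism, and the claims follow.
\end{proof}

The obstruction for the Barratt--Eccles operad comes from the fact that three
letters cannot be ordered so that every two of them are adjacent.

\begin{lemma}\label{lem-triple}
Let $\Gamma\colon\cE\Alg\to HR\CAlg$ preserve finite limits. For $i=1,2,3$ let
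$Y_i=R\oplus W_i$ be the trivial square zero extension by a complex $W_i$, and
let $Y=Y_1\ot Y_2\ot Y_3$. Let $a_i$ be a vertex of $(\Gamma Y_i)_1$ which maps
to the base point of $(\Gamma R)_1$. Then $a_1a_2a_3$ is the base point of
$(\Gamma Y)_3$.
\end{lemma}

\begin{proof}
Let $Z$ be the quotient of the free algebra $\cE(W_1\oplus W_2\oplus W_3)$ by
the parts in which some $W_i$ occurs more than once. Thus
\[ Z=\bigoplus_{S\subset\{1,2,3\}}Z_S,\qquad
Z_S=\cE(|S|)\ot\bigotimes_{i\in S}W_i. \]
Since $\cE(0)=\cE(1)=R$, the subalgebra $R\oplus Z_i$ is $Y_i$. The augmentation
of $\cE$ gives an algebra map $Z\to Y$ which is the identity on each $Y_i$. So
it suffices to show that $t=a_1a_2a_3$ is the base point of $(\Gamma Z)_3$. The
functor $\Gamma$ takes subalgebras of $Z$ to subalgebras of $\Gamma Z$ and
preserves their finite intersections.

Let $\{i,j,k\}=\{1,2,3\}$. The subalgebra $R\oplus Z_{ij}$ is the pullback of
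\[ R\oplus Z_i\oplus Z_j\oplus Z_{ij}\longrightarrow Y_i\times Y_j
\longleftarrow R\times R. \]
The product $a_ia_j$ maps to the base point in $\Gamma Y_i$, because $a_j$ does,
and likewise in $\Gamma Y_j$. So $a_ia_j$ lies in $\Gamma(R\oplus Z_{ij})$. By
commutativity, $t$ is obtained from $(a_ia_j)a_k$ by the action of an element of
$\Sigma_3$. Hence $t$ lies in $\Gamma Z^{(k)}$, where $Z^{(k)}$ is the
subalgebra generated by $Z_{ij}$ and $Z_k$.

Regard the vertices of $E\Sigma_3$ as the orderings of $\{1,2,3\}$. Let
$\cE^{(k)}\subset\cE(3)$ be spanned by the nondegenerate simplices in all of
whose vertices $i$ and $j$ are adjacent. A composite of two binary operations in
which $i$ and $j$ are combined first lies in $\cE^{(k)}$. Therefore
\[ Z^{(k)}\subset R\oplus Z_k\oplus Z_{ij}\oplus
\bigl(\cE^{(k)}\ot W_1\ot W_2\ot W_3\bigr). \]
No basis element of $\cE(3)$ lies in all three $\cE^{(k)}$, so
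$Z^{(1)}\cap Z^{(2)}\cap Z^{(3)}=R$. Thus $t$ lies in $\Gamma R$ and is fixed by
the retraction $\Gamma Z\to\Gamma R$. This retraction sends $a_1$, and hence
$t$, to the base point.
\end{proof}

To finish we use the following known facts. The $\infty$-categories underlying
$\cE\Alg$ and $HR\CAlg$ are those of commutative algebra objects in the
$\infty$-categories of complexes and of $HR$-modules, compatibly with the
forgetful functors; see~\cite[Section 4]{Hin} and~\cite[Section 7]{PS}. In both,
finite coproducts are derived tensor products~\cite[3.2.4.7]{HA}. In both, the
augmentation ideal induces an equivalence from spectrum objects in augmented
algebras to modules; see~\cite{BM} and~\cite[Section 7.3.4]{HA}.

\begin{proof}[Proof of Theorem~\ref{thm-sharp}\textup{(3)}]
Suppose first that $\Gamma\colon\cE\Alg\to HR\CAlg$ is the right adjoint of a
Quillen equivalence. All $\cE$-algebras are fibrant, so $\Gamma$ preserves weak
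equivalences and induces an equivalence of $\infty$-categories. In particular
$HR\to\Gamma R$ is a stable equivalence, and $\Gamma$ induces an equivalence on
spectrum objects in augmented algebras. The functor $W\mapsto R\oplus W$ from
complexes to augmented $\cE$-algebras preserves homotopy limits, so it lifts to
spectrum objects. The lift is a section of the augmentation ideal equivalence,
and so is itself an equivalence. Composing these three equivalences, we see that
\[ W\longmapsto JW=\text{fiber of }\bigl(\Gamma(R\oplus W)\to\Gamma R\bigr) \]
induces an equivalence from the homotopy category of complexes to that of
$HR$-modules. The displayed map is a positive fibration, so its fiber is
positive fibrant and is the homotopy fiber.

We can therefore choose a cofibrant complex $W$ and a stable equivalence
$a\colon F_1S^0\to JW$. Since the augmentation has a section, the composite
$F_1S^0\to\Gamma(R\oplus W)$ is a split monomorphism in the homotopy category of
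$HR$-modules. View $a$ as a vertex in level one, and take $W_i=W$ and $a_i=a$ in
Lemma~\ref{lem-triple}. As $W$ is cofibrant, $Y$ is the homotopy coproduct of
the $Y_i$. So multiplication identifies $\Gamma Y$ with the derived smash
product of the $\Gamma Y_i$. It follows that
$a_1a_2a_3\colon F_3S^0\to\Gamma Y$ is a split monomorphism in the homotopy
category. By Lemma~\ref{lem-triple} it is the trivial map. This is impossible,
because $\pi_{-3}F_3S^0=R\neq0$.

For the other direction, let $\lambda\colon\cE\Alg\adjoint HR\CAlg\colon\rho$ be
any Quillen pair. For a cofibrant complex $W$ the algebra $B=\lambda(\cE W)$ is
cofibrant. The maps $W\to W\oplus W$ and $W\to0$ give a comultiplication
$\psi\colon B\to B\sm B$ with two-sided counit $B\to HR$. In particular
$HR\to B$ is injective. It is bijective in level zero, because positive cells do
not change that level.

Suppose that $HR\to B$ is bijective in levels below $n$, where $n\geq1$. Every
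simplex of $(B\sm B)_n$ is, up to a permutation, the product of simplices in
levels $p$ and $n-p$, and one of these comes from $HR$. So for $x\in B_n$ the
simplex $\psi(x)$ lies in the image of one of the two inclusions $B\to B\sm B$.
Applying the counit to that factor shows that $x\in HR_n$. By induction $B=HR$.

By adjunction, for every commutative $HR$-algebra $T$ the only chain map from a
cofibrant complex to $\rho T$ is zero. So $\rho T=0$ for all $T$, and
$(\lambda,\rho)$ is not a Quillen equivalence.
\end{proof}

\begin{remark}
The second half of this proof works for any $E_\infty$ operad whose algebras
have the transferred model structure. So the direction of the adjunction in
Theorem~\ref{thm-comm}(1) is forced. Also, if $\cQ\to\cE$ is a quasi-isomorphism
of homotopically sound operads, then restriction $\cE\Alg\to\cQ\Alg$ is the
right adjoint of a Quillen equivalence~\cite[Section 2]{Hin}. Hence
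Theorem~\ref{thm-sharp}(3) holds for $\cQ$ as well. In particular, replacing
$\cE$ by a cofibrant operad does not remove the obstruction.
\end{remark}

\end{document}
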